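\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal Marketplaces Facing Decentralized Trade:\\ Lotteries, Sharp Profit Bounds, and the Limits of Coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A profit-maximizing marketplace competes with a search market in which agents find a partner with probability $p$. For regular distributions, deterministic mechanisms and Nash bargaining, Idem (2021) showed that the marketplace keeps the fraction $1-p/2$ of its monopoly profit. I remove all three restrictions. Under Nash bargaining, the fraction lies between $1-p/2$ and $1-p^2/4$ for every distribution, and both bounds are sharp. For regular distributions, a menu of four options suffices, and the fraction is $1-p/2$ if and only if the types that a monopolist excludes are symmetrically distributed. For some regular distributions, maximizing profit makes the search market vanish. When matched agents use a double auction, I find the exact profit for every distribution. No continuous, unsubsidized bargaining protocol with convex payoffs is worse for the marketplace. The sharp guarantee across these protocols is $1-p$ in general and $1-5p/6$ under regularity.
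\end{abstract}

\newpage
\section{Introduction}

A dealer who quotes prices for a used car or a bond knows that her customers could look for each other instead. What they would earn by doing so depends on who else is looking, and this in turn depends on whom the dealer serves. In choosing her terms of trade, she also chooses the composition of the market she competes with.

\citet{idem} formulated this as a mechanism design problem. Each of a continuum of agents can buy or sell one unit of a good. An agent either joins a marketplace or searches. A searcher meets another searcher with probability $p$, and the two split the gains from trade equally. Idem's main results (Theorems 3.1--3.3 there) say that the marketplace posts a bid and an ask, serves the same extreme types as it would without competition, and leaves the middle types to search. It earns $(1-p/2)\Pi^M$, where $\Pi^M$ is its profit when there is no search market. These results assume a regular distribution of valuations, deterministic mechanisms and Nash bargaining. A second protocol, the double auction, is solved for the uniform distribution and bid-ask prices.

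What can the marketplace earn without these restrictions? Does it still leave room for decentralized trade?

I first keep Nash bargaining and allow every distribution and every mechanism. The optimal profit satisfies
\[
\Big(1-\frac p2\Big)\Pi^M\;\le\;\Pi^{NB}\;\le\;\Big(1-\frac{p^2}{4}\Big)\Pi^M ,
\]
and neither constant can be improved for any $p$.

For regular distributions, I solve the design problem. A monopolist has no use for lotteries under regularity, but a marketplace that faces a search market does. It is enough to offer a bid, an ask, and the options of buying or selling with probability $p/2$ at the average valuation of the searchers. Bid-ask prices alone are optimal exactly when the distribution is symmetric between the two monopoly prices. Coexistence can also fail. For a small regular perturbation of the uniform distribution, profit approaches its supremum only if the mass of searchers tends to zero.

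I then turn to other protocols. Under the double auction, the optimal profit is the minimum of an explicit convex function of one variable, whatever the distribution. The same number is a lower bound under every protocol in a broad class. It follows that the marketplace keeps at least $1-p$ of its monopoly profit, and at least $1-5p/6$ if the distribution is regular. Both guarantees are sharp.

Section 2 treats the marketplace in isolation. Section 3 adds the search market, under Nash bargaining and under the double auction. Section 4 considers general protocols. All proofs are in the Appendix.

\subsection{Literature Review}

The model is that of \citet{idem}, which is the closest work. I know of no later paper that removes its restrictions. The comparison of the slopes of the utilities in the two markets, and the use of a shutdown rule to select an equilibrium, both come from that paper.

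Competition between posted prices and search is studied by \citet{gehrig}, \citet{rusthall} and \citet{miao}. The sorting of high-surplus traders into the intermediated market already appears there. In \citet{neeman}, bilateral negotiation unravels next to a centralized market. In my example the search market would survive next to the best bid-ask prices, and it shrinks because the designer profits from shrinking it. \citet{peivandi} ask whether a centralized market can be blocked by some alternative trading mechanism. I fix the rules of the alternative and ask how much profit they leave.

Screening with type-dependent outside options is analyzed by \citet{jullien}. The outside option is endogenous in \citet{philippon} and \citet{tirole}, where a government changes the pool left in the market, and in \citet{bielagk}, where a dealer faces a crossing network.

Randomization as a response to irregular distributions goes back to \citet{myerson} and \citet{bulow}; see also \citet{loertscher}. Section 2 is an instance of that theory. The lotteries of Section 3 have a different cause, since they are profitable under regularity. The equilibrium of the double auction is due to \citet{cgk}, and \citet{kitt} proved its uniqueness for smooth distributions.

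\section{Single Market}

\subsection{Setup}

There is a unit mass of risk-neutral agents. Each owns one unit of a good and can use two. His value $\theta$ per unit is private and has distribution $F$, which is continuous with support $[0,1]$. I use the same symbol for a distribution function and its measure. Let
\[
Q=F^{-1},\qquad \Delta(s)=Q(1-s)-Q(s)\quad\text{for } s\in[0,\tfrac12].
\]

A mechanism is an incentive compatible pair of an expected net trade $q(\theta)\in[-1,1]$ and an expected payment $t(\theta)$. It is \emph{deterministic} if $q$ takes values in $\{-1,0,1\}$. The designer cannot sell more than she buys.

Let $\K$ be the set of convex, $1$-Lipschitz functions on $[0,1]$. By the envelope theorem, the utility $U=\theta q-t$ belongs to $\K$, and $q=U'$ outside a countable set. Conversely, each $U\in\K$ is the utility of a mechanism. If the participants have measure $\nu\le F$, define
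\[
Z(U,\nu)=\int U'\,d\nu,\qquad R_c(U,\nu)=\int\big[(\theta-c)U'(\theta)-U(\theta)\big]\,d\nu .
\]
Thus $Z$ is net demand, $R_0$ is profit, and $R_c=R_0-cZ$ is profit when the good has shadow price $c$. The monopoly profit is
\[
\Pi^M=\sup\{R_0(U,F): U\in\K,\ U\ge0,\ Z(U,F)\le0\}.
\]

\begin{definition}
$F$ is \textbf{regular} if it has a continuous positive density $f$ on $(0,1)$, and both $\mathcal V(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)}$ and $\mathcal C(\theta)=\theta+\frac{F(\theta)}{f(\theta)}$ are strictly increasing there.
\end{definition}

\subsection{Analysis}

For $c\in\mathbb R$ and $g\in[0,1]$, let
\begin{equation}\label{eq:P}
P_c(g)=\max_{x\in[0,1]}(x-c)\big(g-F(x)\big),\qquad M(c)=P_c(0)+P_c(1).
\end{equation}
Here $P_c(1)$ is the profit of a monopolist with cost $c$, and $P_c(0)$ is the profit of a monopsonist with value $c$. Intermediate values of $g$ will matter for the double auction.

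\begin{lemma}\label{lem:mono}
For every $F$, $\Pi^M=\min_{c\in[0,1]}M(c)=\min_{c\in\mathbb R}M(c)$. If $F$ is regular, then $s\Delta(s)$ is strictly concave with a maximizer $k\in(0,\frac12)$, and $\Pi^M=k\Delta(k)$. In that case $M$ is minimized at $c^M=\mathcal C(Q(k))=\mathcal V(Q(1-k))$.
\end{lemma}

Under regularity, then, the monopolist posts the prices $Q(k)$ and $Q(1-k)$, and $\Pi^M$ is the benchmark used by \citet{idem}.

\section{Decentralized Market}

The designer announces a mechanism, each agent picks one market, and then trade takes place in both. As in \citet{idem}, the choice of market is final. An unmatched searcher cannot turn to the marketplace, and an agent who loses a lottery in the marketplace cannot turn to search.

A \emph{segmentation} consists of the mass $\mu\in(0,1]$ of searchers and their distribution $G$, with $\mu G\le F$ as measures. In particular, $G$ has no atoms. The participants in the marketplace have measure $\nu=F-\mu G$. I require $\mu>0$, so that $G$ describes actual behavior and is never an off-path belief. Each searcher meets a partner drawn from $G$ with probability $p\in(0,1]$.

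\subsection{Payoffs from Search}

Let $u_G(\theta)$ be the payoff of type $\theta$ from search, and let $X,X'$ be independent draws from $G$. Under \emph{Nash bargaining}, partners observe each other's values and share the surplus equally. In the \emph{double auction}, they bid without observing values, and the higher bidder buys at the average of the bids. I use the efficient equilibrium of \citet{cgk}. The proof of the next lemma checks that it remains an equilibrium when the support of $G$ has gaps.

\begin{lemma}\label{lem:payoff}
For every atomless $G$ and every $\theta\in[0,1]$,
\begin{equation}\label{eq:u}
u_G(\theta)=\alpha\,\E|\theta-X|-\beta\,\E|X-X'|>0,
\end{equation}
where $(\alpha,\beta)=(p/2,0)$ under Nash bargaining and $(\alpha,\beta)=(p,p/2)$ under the double auction.
\end{lemma}

\subsection{Outcomes and Obedience}

Suppose a mechanism offers the utility $u^m$. In equilibrium, $u^m\ge u_G$ for $\nu$-almost every type and $u^m\le u_G$ for $G$-almost every type. Put $U=\max\{u^m,u_G\}\in\K$. Then $U$ and $u^m$ have the same value and derivative $\nu$-almost everywhere, so they give the same profit and net demand. Moreover, offering $U$ itself supports the same segmentation. The following definition is therefore without loss.

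\begin{definition}
A function $U\in\K$ is \textbf{compatible} with $G$ if $U\ge u_G$, with equality on $\supp G$. An \textbf{outcome} is a segmentation $(\mu,G)$ together with a compatible $U$ such that $Z(U,\nu)\le 0$. Its profit is $R_0(U,\nu)$.
\end{definition}

Let $\Pi^{NB}$ and $\Pi^{DA}$ be the suprema of profit over outcomes under the two protocols. The designer does not have to rely on favorable coordination to obtain an outcome. A variant of Idem's shutdown rule suffices.

\begin{proposition}\label{prop:obed}
Under either protocol, fix an outcome with $\mu<1$. Let the designer operate the mechanism $U$ if the measure of net trades requested by participants is the image of $\nu$ under $U'$. If the participants have measure zero, let her pay each of them $2$. Otherwise, let her shut down. Then $(\mu,G)$ is the unique segmentation in an equilibrium where no pair of agents gains by changing markets together.
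\end{proposition}

\subsection{Designing the Mechanism}

Every outcome gives an agent his search payoff, plus the value of options to sell or buy at random cutoffs. Write
\[
D(x)=\nu((x,1])-\nu([0,x])
\]
for the participants' excess demand at the price $x$.

\begin{lemma}\label{lem:structure}
Under either protocol, fix an outcome and let $[a,b]$ be the convex hull of $\supp G$. There are random variables $A\in[0,a]$ and $B\in[b,1]$ such that
\begin{align}
U(\theta)&=u_G(\theta)+(1-\alpha)\,\E\big[(A-\theta)^++(\theta-B)^+\big],\label{eq:U}\\
Z(U,\nu)&=(1-\alpha)\,\E\big[1-F(B)-F(A)\big]+\alpha\,\E D(X),\label{eq:Z}\\
R_c(U,\nu)&=(1-\alpha)\,\E\big[(c-A)F(A)+(B-c)(1-F(B))\big]\notag\\
&\qquad+\alpha\,\E\big[(X-c)D(X)\big]+\beta(1-\mu)\,\E|X-X'|.\label{eq:R}
\end{align}
\end{lemma}

Until Section \ref{sec:da}, the protocol is Nash bargaining and $\alpha=p/2$. Call an outcome \emph{tiered} if the searchers are all the types in an interval $[Q(n_s),Q(1-n_b)]$ and the cutoffs $A=Q(k_s)$ and $B=Q(1-k_b)$ are not random. Let $m$ be the mean value of the searchers, that is, the average of $Q$ over $[n_s,1-n_b]$. By \eqref{eq:U}, agents then sort as follows.

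\begin{center}
\begin{tabular}{lll}
\hline
Quantile $F(\theta)$ & Choice & Price if trade occurs\\
\hline
$[0,k_s)$ & sell for sure & $\alpha m+(1-\alpha)Q(k_s)$\\
$[k_s,n_s)$ & sell with probability $\alpha$ & $m$\\
$[n_s,1-n_b]$ & search & \\
$(1-n_b,1-k_b]$ & buy with probability $\alpha$ & $m$\\
$(1-k_b,1]$ & buy for sure & $\alpha m+(1-\alpha)Q(1-k_b)$\\
\hline
\end{tabular}
\end{center}

\noindent The profit is
\[
J=(1-\alpha)\big[k_bQ(1-k_b)-k_sQ(k_s)\big]+\alpha(n_b-n_s)\,m .
\]
Let $\mathcal T$ be the polytope of $(k_s,k_b,n_s,n_b)$ defined by
\[
0\le k_s\le n_s,\quad 0\le k_b\le n_b,\quad n_s+n_b\le1,\quad (1-\alpha)(k_b-k_s)+\alpha(n_b-n_s)\le0 .
\]
When $n_s+n_b=1$, set $m=Q(n_s)$. This makes $J$ continuous on $\mathcal T$. Each point with $n_s+n_b<1$ is a tiered outcome, and such points are dense because $\mathcal T$ is convex and contains the origin. Hence $\Pi^{NB}\ge\max_{\mathcal T}J$ for every $F$.

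\begin{theorem}\label{thm:tier}
Suppose $F$ is regular. Every outcome that is not tiered earns strictly less than some tiered outcome with the same mass of searchers. Consequently, $\Pi^{NB}=\max_{\mathcal T}J$.
\end{theorem}

The main step is to show that the searchers form an interval. Rank the searchers by value, and record how many participants lie below each of them. This number must rise with the rank. Under regularity the designer would like it to fall, so she does best by keeping it constant.

\subsection{Profit of the Marketplace}

The equilibrium of \citet{idem} is the tiered outcome with $k_s=k_b=n_s=n_b=k$, which earns $(1-p/2)\Pi^M$. The next theorem gives the exact range of the optimal profit and says when that equilibrium is optimal.

\begin{theorem}\label{thm:profit}
Fix $p\in(0,1]$.
\begin{enumerate}
\item[(i)] For every $F$,
\[
\Big(1-\frac p2\Big)\Pi^M\le\Pi^{NB}\le\Big(1-\frac{p^2}4\Big)\Pi^M .
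\]
Neither constant can be improved.
\item[(ii)] If $F$ is regular, the lower bound holds with equality if and only if $Q(s)+Q(1-s)$ is constant on $[k,\frac12]$.
\end{enumerate}
\end{theorem}

For example, lotteries strictly raise profit for every regular distribution with a strictly monotone density. To see where the gain comes from, start from the best bid-ask prices. The highest searchers are nearly indifferent between search and buying with probability $p/2$ at the price $m$. The designer's marginal cost of the good is $c^M$, so she gains from offering this lottery if $m>c^M$. If $m<c^M$, she gains from offering the opposite lottery to the lowest searchers. She can also change $m$ at no cost, by recruiting equal masses from both ends. Only symmetry rules out all of these moves.

The upper bound comes from market clearing. Any net sales through lotteries have to be covered by sure purchases from low types, and this limits how one-sided the lotteries can be. I show that the bound is sharp over all distributions; I do not claim that it is sharp among the regular ones.

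\subsection{The Limits of Coexistence}

The number $m$ is a price at which the designer trades. When her preferred price requires a very homogeneous group of searchers, she recruits everyone else.

\begin{proposition}\label{prop:vanish}
Let $Q(s)=s+h(s)/50$, where $h(s)=\cos^2(2\pi s)$ on $[\frac14,\frac34]$ and $h(s)=0$ elsewhere. Then $F$ is regular. For every $p\in(0,1]$, the mass of searchers tends to zero along every sequence of outcomes whose profits tend to $\Pi^{NB}$.
\end{proposition}

For this distribution, the best deterministic mechanism leaves half of the population to search. With lotteries, no outcome with an active search market is optimal.

\subsection{Double Auction}\label{sec:da}

Under the double auction the problem can be solved without regularity. Define the convex function
\[
\Lambda(c)=(1-p)\big[P_c(0)+P_c(1)\big]+2p\int_0^1P_c(g)\,dg .
\]

\begin{theorem}\label{thm:da}
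For every $F$ and every $p\in(0,1]$, $\;\Pi^{DA}=\min_{c\in[0,1]}\Lambda(c)$.
\end{theorem}

The reason is that profit separates across the ranks of the searchers. At the shadow price $c$, placing the searcher of rank $g$ at the value $x$ contributes $2p(x-c)(g-F(x))$. The designer maximizes this rank by rank and chooses $c$ to clear the market.

For the uniform distribution, the theorem gives $\Pi^{DA}=(1-2p/3)\Pi^M$; see Appendix \ref{app:constants}. \citet{idem} reports $1-5p/6$ for this case. The difference is an arithmetic slip in the last display of the double auction appendix there, where a coefficient $p/6$ should be $p/3$. With this correction, the bid-ask mechanism of that paper attains $\Pi^{DA}$ for the uniform distribution. By coincidence, $1-5p/6$ turns out to be the worst case over all regular distributions.

\section{General Bargaining Protocols}

A protocol affects the designer only through the payoffs $u_G$, so I now take these as the primitive. Outcomes are defined as before.

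\begin{definition}
A protocol is \textbf{admissible} if it assigns to each atomless $G$ a function $u_G$ such that
\begin{enumerate}
\item[(a)] $u_G\in\K$ and $u_G\ge0$;
\item[(b)] $\int u_G\,dG\le\frac p2\,\E|X-X'|$;
\item[(c)] $u_{G_n}\to u_G$ uniformly whenever $G_n\to G$ weakly.
\end{enumerate}
\end{definition}

Condition (a) holds in any voluntary bargaining game in which values stay private, because the payoff is then a supremum of affine functions of $\theta$. Condition (b) says that searchers receive no more than the gains from trade in their meetings. Condition (c) restricts how equilibria of the bargaining game are selected. Examples include the double auction, trade at an exogenous price, and Nash bargaining with any fixed split between buyer and seller.

\begin{theorem}\label{thm:all}
Let $\Pi$ be the supremum of profit over outcomes under an admissible protocol. For every $F$,
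\[
\Pi\ \ge\ \Pi^{DA}\ \ge\ (1-p)\,\Pi^M .
\]
If $F$ is regular, then
\[
\Pi\ \ge\ \Pi^{DA}\ \ge\ \Big(1-\frac{5p}{6}\Big)\Pi^M .
\]
For each $p$, both constants are the best possible.
\end{theorem}

Thus the double auction is the toughest competitor, distribution by distribution. The proof rests on an identity. Suppose the designer leaves the searchers that are optimal against the double auction at the shadow price $c$. Under any protocol, her profit at that shadow price is then $M(c)$ minus the average payoff of a searcher. The way in which this payoff is divided among types is irrelevant. By (b), no protocol has a higher average than the double auction.

\begin{thebibliography}{99}

\bibitem[Bielagk et al.(2016)]{bielagk}
Bielagk, J., Horst, U., and Moreno-Bromberg, S. (2016). A principal-agent model of trading under market impact: Crossing networks interacting with dealer markets. arXiv:1607.04047.

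\bibitem[Bulow and Roberts(1989)]{bulow}
Bulow, J. and Roberts, J. (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5):1060--1090.

\bibitem[Cramton et al.(1987)]{cgk}
Cramton, P., Gibbons, R., and Klemperer, P. (1987). Dissolving a partnership efficiently. \emph{Econometrica}, 55(3):615--632.

\bibitem[Gehrig(1993)]{gehrig}
Gehrig, T. (1993). Intermediation in search markets. \emph{Journal of Economics \& Management Strategy}, 2(1):97--120.

\bibitem[Idem(2021)]{idem}
Idem, B. (2021). Coexistence of centralized and decentralized markets. arXiv:2111.12767.

\bibitem[Jullien(2000)]{jullien}
Jullien, B. (2000). Participation constraints in adverse selection models. \emph{Journal of Economic Theory}, 93(1):1--47.

\bibitem[Kittsteiner(2003)]{kitt}
Kittsteiner, T. (2003). Partnerships and double auctions with interdependent valuations. \emph{Games and Economic Behavior}, 44(1):54--76.

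\bibitem[Loertscher and Muir(2022)]{loertscher}
Loertscher, S. and Muir, E.~V. (2022). Monopoly pricing, optimal randomization, and resale. \emph{Journal of Political Economy}, 130(3):566--635.

\bibitem[Miao(2006)]{miao}
Miao, J. (2006). A search model of centralized and decentralized trade. \emph{Review of Economic Dynamics}, 9(1):68--92.

\bibitem[Myerson(1981)]{myerson}
Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Neeman and Vulkan(2010)]{neeman}
Neeman, Z. and Vulkan, N. (2010). Markets versus negotiations: The predominance of centralized markets. \emph{The B.E. Journal of Theoretical Economics}, 10(1), Article 6.

\bibitem[Peivandi and Vohra(2021)]{peivandi}
Peivandi, A. and Vohra, R.~V. (2021). Instability of centralized markets. \emph{Econometrica}, 89(1):163--179.

\bibitem[Philippon and Skreta(2012)]{philippon}
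Philippon, T. and Skreta, V. (2012). Optimal interventions in markets with adverse selection. \emph{American Economic Review}, 102(1):1--28.

\bibitem[Rust and Hall(2003)]{rusthall}
Rust, J. and Hall, G. (2003). Middlemen versus market makers: A theory of competitive exchange. \emph{Journal of Political Economy}, 111(2):353--403.

\bibitem[Tirole(2012)]{tirole}
Tirole, J. (2012). Overcoming adverse selection: How public intervention can restore market functioning. \emph{American Economic Review}, 102(1):29--59.

\end{thebibliography}

\appendix
\section{Appendix}

The functionals $Z$ and $R_c$ are linear in $U$. I repeatedly use the following values, which come directly from the definitions.
\begin{equation}\label{eq:basic}
\begin{array}{c|cc}
U(\theta) & Z(U,\nu) & R_c(U,\nu)\\ \hline
(x-\theta)^+ & -\nu([0,x]) & (c-x)\,\nu([0,x])\\
(\theta-x)^+ & \nu((x,1]) & (x-c)\,\nu((x,1])\\
|\theta-x| & D(x) & (x-c)D(x)\\
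1 & 0 & -\nu([0,1])
\end{array}
\end{equation}

\subsection{The Single Market}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Let $\hat c$ be the point of $[0,1]$ nearest to $c$. Then
\begin{equation}\label{eq:proj}
P_c(g)\ge P_{\hat c}(g)\ge0 .
\end{equation}
The second inequality follows by taking $x=\hat c$. For the first, suppose $c<0$. A maximizer $x$ for $P_0(g)$ has $F(x)\le g$, so $(x-c)(g-F(x))\ge P_0(g)$. The case $c>1$ is symmetric. Hence $M$ has a global minimizer $c\in[0,1]$.

A nonnegative $U\in\K$ can be written as $\min U+\E[(A-\theta)^++(\theta-B)^+]$ for random $A,B\in[0,1]$. If $Z(U,F)\le0$, then \eqref{eq:basic} gives $R_0(U,F)\le R_c(U,F)\le M(c)$.

Conversely, $M$ is the maximum over $(a,b)\in[0,1]^2$ of the affine functions $c\mapsto(c-a)F(a)+(b-c)(1-F(b))$. At its minimizer, zero lies in the convex hull of the slopes $F(a)+F(b)-1$ of the maximizing pairs. The corresponding mixture of the functions $(a-\theta)^++(\theta-b)^+$ has $Z=0$ and profit $M(c)$.

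Under regularity, $sQ(1-s)$ has the decreasing derivative $\mathcal V(Q(1-s))$, and $sQ(s)$ has the increasing derivative $\mathcal C(Q(s))$. So $s\Delta(s)$ is strictly concave. It vanishes at $0$ and $\frac12$, so its maximizer $k$ is interior, and the two derivatives have a common value $c^M\in(Q(k),Q(1-k))$ at $k$. The concave functions
\begin{equation}\label{eq:sigma}
\sigma_s(s)=s\big(c^M-Q(s)\big),\qquad \sigma_b(s)=s\big(Q(1-s)-c^M\big)
\end{equation}
are therefore both maximized at $k$. Thus $M(c^M)=k\Delta(k)$, which is the profit from the prices $Q(k)$ and $Q(1-k)$.
\end{proof}

\subsection{Payoffs from Search}

\begin{proof}[Proof of Lemma \ref{lem:payoff}]
The claim for Nash bargaining is immediate. In the double auction, let the searcher of rank $g=G(\theta)$ bid
\[
\lambda(g)=2\int_0^1 w\,G^{-1}\big(\tfrac12+w(g-\tfrac12)\big)\,dw .
\]
Since $G$ is atomless, $\lambda$ is strictly increasing. We have $(g-\frac12)^2\lambda(g)=2\int_{1/2}^g(v-\frac12)G^{-1}(v)\,dv$. So $\lambda$ is locally absolutely continuous away from $\frac12$, and $2\lambda+(g-\frac12)\lambda'=2G^{-1}$ almost everywhere.

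Any type $\theta\in[0,1]$ who is matched and bids $\lambda(g)$ earns
\[
\pi(\theta,g)=(2g-1)\Big(\theta-\frac{\lambda(g)}2\Big)+\frac12\int_g^1\lambda-\frac12\int_0^g\lambda .
\]
This is continuous in $g$, with derivative $2(\theta-G^{-1}(g))$, so it is maximized at $g=G(\theta)$. A bid inside a jump of $\lambda$ at $\frac12$ earns $\pi(\theta,\frac12)$. Bids below $\lambda(0)$ or above $\lambda(1)$ only worsen the price. Hence the strategy is an equilibrium, and it is efficient.

Since $\pi(\theta,\frac12)$ does not depend on $\theta$, the maximal payoff is a constant plus $2\int_{1/2}^{G(\theta)}(\theta-G^{-1}(v))\,dv$, which is a constant plus $\E|\theta-X|$. By efficiency and budget balance, its mean under $G$ is $\frac12\E|X-X'|$. This determines the constant and gives the formula in \eqref{eq:u}. Finally, $\frac12\E|X-X'|=\int_0^1G(1-G)\,dx$, so
\[
u_G(\theta)=p\int_0^\theta G^2\,dx+p\int_\theta^1(1-G)^2\,dx>0.\qedhere
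\]
\end{proof}

\subsection{Obedience and the Structure of Outcomes}

\begin{proof}[Proof of Proposition \ref{prop:obed}]
The target is an equilibrium because $U$ is compatible with $G$. Deviating as a pair adds nothing, since a pair has measure zero and is still matched at random in an active search market.

Consider any equilibrium. The participants cannot have measure zero, since $2$ exceeds every search payoff. Nor can the marketplace shut down. Its participants would get zero, so they would leave by \eqref{eq:u} if the search market were active, and would leave in pairs to trade with each other if it were not.

So the mechanism operates, and the searchers have mass $\mu$ and some distribution $\tilde G$. Let $\tilde U=\max\{U,u_{\tilde G}\}$. For almost every participant, $\tilde U'$ is his net trade. For almost every searcher, $\tilde U'=\alpha(2\tilde G-1)$, which is uniform on $[-\alpha,\alpha]$ under $\tilde G$. The same statements hold for $U'$ in the target outcome. Hence $\tilde U'$ and $U'$ have the same law under $F$. Both are nondecreasing, so they agree $F$-almost everywhere.

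It follows that $U'$ is uniform on $[-\alpha,\alpha]$ under both $G$ and $\tilde G$. For each $x$, the interval $[0,x]$ lies between the sets $\{U'<U'(x)\}$ and $\{U'\le U'(x)\}$. These two sets have one and the same probability under $G$ and $\tilde G$. Thus $\tilde G=G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
On each gap of $\supp G$ in $[a,b]$, the function $u_G$ is affine. The convex function $U\ge u_G$ agrees with it at both ends of the gap. Hence $U=u_G$ on all of $[a,b]$.

On $[b,1]$, $u_G$ is affine with slope $\alpha$. So $U-u_G$ is convex and nonnegative there, vanishes at $b$, and has slopes in $[0,1-\alpha]$. It therefore equals $(1-\alpha)\E(\theta-B)^+$ for a random $B\in[b,1]$. The interval $[0,a]$ is symmetric. This proves \eqref{eq:U}. Since $\nu=F$ outside $[a,b]$, \eqref{eq:Z} and \eqref{eq:R} follow from \eqref{eq:basic}.
\end{proof}

\subsection{Optimality of Tiered Outcomes}

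\begin{proof}[Proof of Theorem \ref{thm:tier}]
Fix an outcome and let $T=1-\mu$. If $T=0$, the outcome is tiered, so assume $T>0$. For $r\in(0,\mu)$, let $n(r)=\nu([0,G^{-1}(r/\mu)])\in[0,T]$. This function is nondecreasing, and $G^{-1}(r/\mu)=Q(r+n(r))$. Let $\bar n$ be its average. Then $\E D(X)=T-2\bar n$ and
\[
\E[XD(X)]=\frac1\mu\int_0^\mu\varphi(r,n(r))\,dr,\qquad\text{where } \varphi(r,n)=(T-2n)\,Q(r+n).
\]

I claim that $\varphi_n$ is nonincreasing in $r$ and strictly decreasing in $n$. Put $s=r+n$ and $\tau=T+r-n$; both lie in $(0,1)$. Let
\[
v(s)=Q(s)-(1-s)Q'(s),\qquad w(s)=Q(s)+sQ'(s).
\]
These are $\mathcal V\circ Q$ and $\mathcal C\circ Q$, so they are continuous and increasing. Also $w-v=Q'$. Since $T-2n=\tau-s$,
\[
-\varphi_n=2Q(s)-(\tau-s)Q'(s)=Q(s)+\tau v(s)+(1-\tau)w(s).
\]
By the product rule for Stieltjes differentials, along either coordinate,
\[
d(-\varphi_n)=\tau\,dv+(1-\tau)\,dw+Q'(s)(ds-d\tau)=\tau\,dv+(1-\tau)\,dw+2Q'(s)\,dn .
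\]
This proves the claim.

Concavity in $n$ now gives
\[
\int_0^\mu\big[\varphi(r,n(r))-\varphi(r,\bar n)\big]\,dr\le\int_0^\mu\varphi_n(r,\bar n)\,\big(n(r)-\bar n\big)\,dr\le0 .
\]
The second step is Chebyshev's integral inequality: the first factor is integrable and nonincreasing, and the second is bounded and nondecreasing with mean zero. The first step is strict unless $n(r)=\bar n$ almost everywhere.

Set $n_s=\bar n$, $n_b=T-\bar n$, $k_s=\E F(A)$ and $k_b=\E[1-F(B)]$. Since $F(a)\le n(r)$ and $1-F(b)\le T-n(r)$, we have $k_s\le n_s$ and $k_b\le n_b$. By \eqref{eq:Z}, net demand is unchanged. So these numbers define a tiered outcome with the same $\mu$. Compare profits using \eqref{eq:R} with $c=0$. The second term has not fallen, as just shown. The first has not fallen by Jensen's inequality, because $sQ(1-s)$ and $-sQ(s)$ are strictly concave. Equality in both requires $n(\cdot)$, $A$ and $B$ to be constant, in which case the original outcome is tiered.
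\end{proof}

\subsection{Clearing the Market}

The lower bounds are proved by finding a good mechanism for each shadow price, and then finding a shadow price that clears the market. This subsection carries out the second step.

Let $H$ be any distribution on $[0,1]$, let $X\sim H$, and let $W$ be uniform on $[0,1]$ and independent of $X$. For $\varepsilon\in(0,1)$, let $H^\varepsilon$ be the law of
\[
X^\varepsilon=Q\big((1-\varepsilon)F(X)+\varepsilon W\big).
\]
The density of $F(X^\varepsilon)$ is at most $1/\varepsilon$, so $\varepsilon H^\varepsilon\le F$. The map $H\mapsto H^\varepsilon$ is weakly continuous. Also $|X^\varepsilon-X|\le\omega$, where $\omega=\omega(\varepsilon)$ is the modulus of continuity of $Q$, which tends to zero with $\varepsilon$.

Let $I=[-4,4]$ and $\K_3=\{U\in\K:0\le U\le3\}$, which is compact in the uniform norm. Under an admissible protocol, (a) and (b) imply that every compatible function lies in $\K_3$. If $U_n\to U$ in $\K_3$, convexity gives $U_n'\to U'$ outside a countable set, so
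\begin{equation}\label{eq:L1}
\int|U_n'-U'|\,dF\to0 .
\end{equation}
In particular, $(c,U)\mapsto R_c(U,F)$ is uniformly continuous on $I\times\K_3$.

\begin{lemma}\label{lem:clear}
Fix an admissible protocol. Let $c\mapsto H_c$ be weakly continuous on $I$, and let $\ell:I\to\mathbb R$ be continuous with $\ell(\pm4)>1$. Suppose that for every $\eta>0$ and all sufficiently small $\varepsilon$, each $c\in I$ admits a $U$ compatible with $H_c^\varepsilon$ such that $R_c(U,F)\ge\ell(c)-\eta$. Then $\Pi\ge\min_I\ell$.
\end{lemma}

\begin{proof}
Take $\eta$ with $\ell(\pm4)-2\eta>1$. Take $\varepsilon$ as in the hypothesis, with $8\varepsilon^2\le\eta$. Put $\mu=\varepsilon^2$, $G_c=H^\varepsilon_c$ and $\nu_c=F-\mu G_c$. Let $\mathcal U(c)$ be the set of $U$ compatible with $G_c$ such that $R_c(U,\nu_c)\ge\ell(c)-2\eta$. This set is convex. It is nonempty because the integrand of $R_c$ is at most $8$ in absolute value.

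The maps $Z(U,\nu_c)$ and $R_c(U,\nu_c)$ are jointly continuous in $(c,U)$. Indeed, continuity in $U$ is uniform in $c$, by \eqref{eq:L1} and $\nu_c\le F$. Continuity in $c$ holds because $U'$ has countably many discontinuities and $\nu_c$ is atomless. Compatibility means $U\ge u_{G_c}$ and $\int(U-u_{G_c})\,dG_c=0$, and by (c) these conditions are closed. So the graph of $\mathcal U$ is compact.

Let $I_+$ be the set of $c$ for which some $U\in\mathcal U(c)$ has $Z(U,\nu_c)\ge0$. Define $I_-$ with the opposite inequality. These sets are closed and cover $I$. Since $U\ge0$, we always have $R_0\le1$. At $c=\pm4$ it follows that $-cZ=R_c-R_0>0$, so $-4\in I_+$ and $4\in I_-$. As $I$ is connected, some $c$ lies in both sets. By convexity, some $U\in\mathcal U(c)$ then has $Z(U,\nu_c)=0$. This is an outcome, and its profit is $R_0=R_c\ge\min_I\ell-2\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Profit under Nash Bargaining}

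\begin{proof}[Proof of Theorem \ref{thm:profit}]
Recall that $\alpha=p/2\le\frac12$.

\medskip\noindent\emph{Step 1: the lower bound.} Apply Lemma \ref{lem:clear} with $H_c$ the point mass at $\hat c$ and $\ell=(1-\alpha)M$. Taking $x=0$ and $x=1$ in \eqref{eq:P} gives $M(c)\ge\max\{-c,c-1\}$, so $\ell(\pm4)>1$.

Let $a$ and $b$ be maximizers for $P_c(0)$ and $P_c(1)$. Both maxima are nonnegative, which forces $a\le\hat c\le b$. The function
\[
U^0(\theta)=\alpha|\theta-\hat c|+(1-\alpha)\big[(a-\theta)^++(\theta-b)^+\big]
\]
has $R_c(U^0,F)=\ell(c)+\alpha(\hat c-c)(1-2F(\hat c))\ge\ell(c)$. The function
\[
u_{H_c^\varepsilon}(\theta)+(1-\alpha)\big[(a-\omega-\theta)^++(\theta-b-\omega)^+\big]
\]
is compatible with $H_c^\varepsilon$ and lies within $\omega$ of $U^0$. By uniform continuity, the hypothesis of Lemma \ref{lem:clear} holds. Lemma \ref{lem:mono} then gives $\Pi^{NB}\ge(1-\alpha)\Pi^M$.

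\medskip\noindent\emph{Step 2: the upper bound.} Fix an outcome with $T=1-\mu>0$; otherwise profit is zero. Let $c\in[0,1]$ minimize $M$. Put $z=-Z(U,\nu)\ge0$ and $\Phi=\E[(X-c)D(X)]$. By \eqref{eq:R},
\[
R_0(U,\nu)\le(1-\alpha)\Pi^M+\alpha\Phi-cz .
\]
It suffices to show that $\alpha\Phi-cz\le\alpha(1-\alpha)\Pi^M$.

Let $y(x)=\nu([0,x])/T$, so that $D=T(1-2y)$. Let $\bar y=\E y(X)$ and $y^*=\alpha/(1+\alpha)$. We have $0\le F(A)\le T\bar y$ and $0\le1-F(B)\le T(1-\bar y)$. Substituting these bounds in \eqref{eq:Z} gives
\begin{equation}\label{eq:ybar}
\bar y\ge y^*,\qquad 1-\bar y\ge y^*-\frac{z}{(1+\alpha)T}.
\end{equation}
Choose $x_0$ with $y(x_0)=\frac12$. Let $\xi=T|x_0-c|$. Let $\bar P=P_c(1)$ if $x_0\ge c$, and $\bar P=P_c(0)$ otherwise. Both $F(x_0)$ and $1-F(x_0)$ are at least $T/2$, so $\xi\le2\bar P$. Define
\[
\psi(y)=\begin{cases}(1-2y)\min\{\xi,\ \bar P/(1-y)\}&\text{if }0\le y\le\frac12,\\ (1-2y)\,\xi&\text{if }\frac12\le y\le1.\end{cases}
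\]
On $[0,\frac12]$, $\psi$ is the minimum of two concave nonincreasing functions, and its left derivative at $\frac12$ is $-2\xi$. So $\psi$ is concave on $[0,1]$, with slopes in $[-2\xi,0]$. Moreover,
\[
\psi(y^*)\le\frac{1-2y^*}{1-y^*}\,\bar P=(1-\alpha)\bar P\le(1-\alpha)\Pi^M .
\]

Suppose $x_0\ge c$. Since $(x-x_0)D(x)\le0$, we have $(x-c)D(x)\le\xi(1-2y(x))$ for all $x$. Since $T(1-y(x))\le1-F(x)$, we also have $(x-c)T(1-y(x))\le\bar P$. Together these give $(x-c)D(x)\le\psi(y(x))$. By Jensen's inequality and \eqref{eq:ybar}, $\Phi\le\psi(\bar y)\le\psi(y^*)$, as required.

Suppose $x_0<c$. The same argument, now using $(c-x)Ty(x)\le\bar P$, gives $(x-c)D(x)\le\psi(1-y(x))$. As $\xi\le Tc$,
\[
\Phi\le\psi(1-\bar y)\le\psi(y^*)+\frac{2\xi z}{(1+\alpha)T}\le(1-\alpha)\Pi^M+2cz .
\]
Since $2\alpha\le1$, the required inequality holds again.

\medskip\noindent\emph{Step 3: the upper bound is sharp.} For small $\varepsilon>0$, put $s=y^*+\varepsilon$ and $\kappa=\alpha\varepsilon$. Choose a continuous, strictly increasing $Q$ from $[0,1]$ onto itself such that $Q(y^*)\le\kappa^2$ and $(1-v)Q(v)\le\kappa/2$ for all $v$, with equality on $[s,1-\kappa]$. Then $\Pi^M\le M(0)=\kappa/2$.

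Since $\alpha(1-2y^*)=(1-\alpha)y^*$, the point $(k_s,k_b,n_s,n_b)=(y^*,\kappa,s,1-s)$ lies in $\mathcal T$. Evaluating $J$ there gives
\[
\frac{\Pi^{NB}}{\Pi^M}\ge(1-\alpha)(1-2\kappa)+\alpha\,\frac{1-2s}{1-s}.
\]
The right side tends to $1-\alpha^2$ as $\varepsilon\to0$.

\medskip\noindent\emph{Step 4: equality requires symmetry.} From now on $F$ is regular and $c=c^M$. Suppose $\Pi^{NB}=(1-\alpha)\Pi^M$, and fix $n\in(k,\frac12)$. For small $\delta$ of either sign, the point
\[
k_s=k+\alpha\delta,\quad k_b=k-\alpha\delta,\quad n_s=n-(1-\alpha)\delta,\quad n_b=n+(1-\alpha)\delta
\]
lies in $\mathcal T$. At $\delta=0$ we have $J=(1-\alpha)\Pi^M$ and $dJ/d\delta=2\alpha(1-\alpha)(m-c)$. This derivative must vanish, so $\int_n^{1-n}(Q-c)\,ds=0$ for all $n\in(k,\frac12)$. Differentiating in $n$ gives $Q(n)+Q(1-n)=2c$.

\medskip\noindent\emph{Step 5: symmetry implies equality.} For any regular $F$, subtracting $c$ times net demand from $J$ shows that on $\mathcal T$,
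\begin{equation}\label{eq:Jdual}
J\le(1-\alpha)\big[\sigma_s(k_s)+\sigma_b(k_b)\big]+\alpha(n_b-n_s)(m-c),
\end{equation}
with $\sigma_s,\sigma_b$ as in \eqref{eq:sigma}. Suppose $Q(s)+Q(1-s)$ is constant on $[k,\frac12]$. Then $Q'(k)=Q'(1-k)$, and adding the two expressions for $c^M$ shows that the constant is $2c$. Hence $Q(\frac12)=c$, the functions $\sigma_s$ and $\sigma_b$ agree on $[k,\frac12]$, and each has maximum $\Pi^M/2$.

I show that the right side of \eqref{eq:Jdual} is at most $(1-\alpha)\Pi^M$. By continuity, assume $\mu=1-n_s-n_b>0$. The expression is unchanged by reflecting values and exchanging buyers and sellers, so assume $n_b\ge n_s$. As $\alpha\le1-\alpha$, it suffices to prove
\begin{equation}\label{eq:loss}
(n_b-n_s)(m-c)\le L,\qquad\text{where } L=\Pi^M/2-\sigma_s(k_s)\ge0.
\end{equation}
This is clear if $n_b=n_s$. It is also clear if $n_b\ge\frac12$, since then $m\le c$. In the remaining case, $Q\le c$ on $[n_s,n_b]$, so
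\[
\mu(m-c)\le\int_{n_b}^{1-n_b}(Q-c)\,ds=\int_{n_b}^{1/2}\frac{\sigma_b(s)-\sigma_s(s)}{s}\,ds .
\]
The last integrand vanishes for $s\ge k$. For $n_b\le s<k$ it is at most $L/n_b$, because $\sigma_s$ increases on $[0,k]$ and $k_s\le n_b$. The range of integration has length at most $\mu$. Thus $m-c\le L/n_b$, which gives \eqref{eq:loss}.

By Theorem \ref{thm:tier}, this completes part (ii). The uniform distribution satisfies the symmetry condition, so the lower bound in part (i) is sharp.
\end{proof}

\subsection{A Vanishing Search Market}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
The function $Q$ is continuously differentiable, with $Q'\ge1-2\pi/50>0.87$ and $|Q''|\le8\pi^2/50<1.6$ almost everywhere. The derivatives of $\mathcal C\circ Q$ and $\mathcal V\circ Q$ are $2Q'+sQ''$ and $2Q'-(1-s)Q''$. Both are positive, so $F$ is regular.

Since $h(s)=h(1-s)$, we have $\Delta(s)=1-2s$, $k=\frac14$ and $c^M=\frac12$. The sum $Q(s)+Q(1-s)=1+h(s)/25$ is not constant on $[\frac14,\frac12]$. By Theorems \ref{thm:tier} and \ref{thm:profit} and inequality \eqref{eq:Jdual}, every maximizer of $J$ has $(n_b-n_s)(m-\frac12)>0$.

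Fix a maximizer, and let $s_0$ be the midpoint of $[n_s,1-n_b]$. Then $n_b-n_s=1-2s_0$ and $s_0\le m\le s_0+\frac1{50}$. Hence $\frac12-\frac1{50}<s_0<\frac12$. For every $w>0$,
\[
h(s_0-w)+h(s_0+w)<2h(s_0).
\]
For $w\le\frac1{10}$, this follows from the strict concavity of $h$ on $[\frac38,\frac58]$. For larger $w$, both points are farther from $\frac12$ than $s_0$ is.

So if $n_s+n_b<1$, then $m<Q(s_0)$. Replacing $(n_s,n_b)$ by $(s_0,1-s_0)$ would stay in $\mathcal T$ and raise $J$. Thus every maximizer has $n_s+n_b=1$.

By Theorem \ref{thm:tier}, a sequence of outcomes with profits tending to $\Pi^{NB}$ yields a maximizing sequence in $\mathcal T$ with the same masses of searchers. As $\mathcal T$ is compact and $J$ is continuous, these masses tend to zero.
\end{proof}

\subsection{The Double Auction and General Protocols}

\begin{lemma}\label{lem:lower}
Under every admissible protocol, $\Pi\ge\min_{c\in[0,1]}\Lambda(c)$.
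\end{lemma}

\begin{proof}
I apply Lemma \ref{lem:clear} with $\ell=\Lambda$. By \eqref{eq:proj}, $\min_I\Lambda=\min_{[0,1]}\Lambda$. Since $P_c(g)\ge\max\{-cg,(c-1)(1-g)\}$, we have $\Lambda(c)\ge\max\{-c,c-1\}$, so $\Lambda(\pm4)>1$.

\medskip\noindent\emph{The searchers.} Let $X_c(g)$ be the smallest maximizer in \eqref{eq:P}. The function $P_c$ is convex, and $x-c$ is a subgradient at $g$ for every maximizer $x$. So maximizers are nondecreasing in $g$ and unique for all but countably many $g$, and $P_c'=X_c-c$ almost everywhere.

Let $H_c$ be the law of $X_c(g)$ for uniform $g$. If $c_n\to c$, then $X_{c_n}(g)\to X_c(g)$ wherever the maximizer at $c$ is unique. So $c\mapsto H_c$ is weakly continuous. For independent $Y,Y'\sim H_c$, integration by parts gives
\begin{equation}\label{eq:gini}
\tfrac12\E|Y-Y'|=\int_0^1(2g-1)P_c'(g)\,dg=M(c)-2\int_0^1P_c(g)\,dg .
\end{equation}

\medskip\noindent\emph{An identity.} Let $S=\supp H_c$. By compactness, each $x\in S$ is a maximizer in \eqref{eq:P} for some $g$. For that $g$,
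\begin{align*}
\E|Y-x|&=\int_0^g(x-X_c(v))\,dv+\int_g^1(X_c(v)-x)\,dv\\
&=(x-c)(2g-1)+M(c)-2P_c(g)=M(c)-(x-c)(1-2F(x)).
\end{align*}
By \eqref{eq:basic}, this says that
\begin{equation}\label{eq:identity}
R_c(U,F)=M(c)-\int U\,dH_c
\end{equation}
for $U(\theta)=|\theta-x|$ with $x\in S$. The identity is preserved by taking mixtures and by adding constants.

For $u\in\K$, let $u^S$ be the largest member of $\K$ that is at most $u$ on $S$. It equals $u$ on $S$, is affine on the gaps of $S$, and has slope $-1$ below $S$ and slope $1$ above $S$. Extend it to $\mathbb R$ with these slopes. Half of its second derivative is then a probability measure on $S$. So $u^S$ is a constant plus a mixture of the functions $|\theta-x|$ with $x\in S$, and it satisfies \eqref{eq:identity}.

\medskip\noindent\emph{The mechanism.} Take $u=u_{H_c^\varepsilon}$. By (a), (b) and the coupling of $H_c$ with $H_c^\varepsilon$,
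\[
\int u\,dH_c\le\int u\,dH_c^\varepsilon+\omega\le\frac p2\,\E|Y-Y'|+2\omega .
\]
With \eqref{eq:gini} and \eqref{eq:identity}, this gives $R_c(u^S,F)\ge\Lambda(c)-2\omega$.

Let $S'=\supp H_c^\varepsilon$. Then $u^{S'}$ is compatible with $H_c^\varepsilon$. Each point of $S'$ is within $\omega$ of $S$, so $u^S-2\omega\le u$ on $S'$, and hence $u^S-2\omega\le u^{S'}$ everywhere. The same holds with $S$ and $S'$ exchanged. Thus $u^S$ and $u^{S'}$ are members of $\K_3$ within $2\omega$ of each other. By uniform continuity, $u^{S'}$ meets the hypothesis of Lemma \ref{lem:clear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:da}]
The double auction is admissible by \eqref{eq:u}, so Lemma \ref{lem:lower} gives the lower bound. For the upper bound, fix an outcome and $c\in[0,1]$. The rank $G(X)$ is uniform on $[0,1]$, and
\[
D(X)=1-2F(X)+\mu\big(2G(X)-1\big),\qquad \tfrac12\E|X-X'|=\E\big[(X-c)(2G(X)-1)\big].
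\]
Substitute these in \eqref{eq:R} with $(\alpha,\beta)=(p,p/2)$. The terms in $\mu$ cancel, and
\[
R_0(U,\nu)\le R_c(U,\nu)\le(1-p)M(c)+2p\,\E\big[(X-c)(G(X)-F(X))\big]\le\Lambda(c).\qedhere
\]
\end{proof}

\subsection{The Sharp Constants}\label{app:constants}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Lemma \ref{lem:lower} and Theorem \ref{thm:da} give $\Pi\ge\Pi^{DA}$. For $g\in[0,\frac12]$, let
\[
\Gamma(g)=\max_{s\in[g,1/2]}(s-g)\Delta(s)\ge0 .
\]
Using $x=Q(s)$ in $P_c(g)$ and $x=Q(1-s)$ in $P_c(1-g)$ shows that $P_c(g)+P_c(1-g)\ge\Gamma(g)$ for every $c$. Therefore
\begin{equation}\label{eq:Gamma}
\Pi^{DA}\ge(1-p)\Pi^M+2p\int_0^{1/2}\Gamma(g)\,dg .
\end{equation}
In particular, $\Pi^{DA}\ge(1-p)\Pi^M$.

\medskip\noindent\emph{Regular distributions.} Fix $g\in(0,\frac12)$, and put $s_0=\sqrt{g/2}$ and $s=\max\{s_0,k\}$. The concave function $v\Delta(v)$ equals $\Pi^M$ at $k$ and zero at $\frac12$, so $s\Delta(s)\ge(1-2s_0)\Pi^M$. Also $1-g/s\ge1-g/s_0=1-2s_0$. Hence $\Gamma(g)\ge(1-\sqrt{2g})^2\,\Pi^M$. Since
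\[
2\int_0^{1/2}\big(1-\sqrt{2g}\big)^2dg=\frac16,
\]
inequality \eqref{eq:Gamma} gives $\Pi^{DA}\ge(1-5p/6)\Pi^M$.

\medskip\noindent\emph{Sharpness.} Any continuous, strictly decreasing $\Delta$ with $\Delta(0)=1$ and $\Delta(\frac12)=0$ determines a distribution with $Q(s)+Q(1-s)=1$. For such a distribution, $P_{1/2}(g)=P_{1/2}(1-g)=\Gamma(g)/2$. Also $M(\frac12)=\Gamma(0)$ is earned by bid-ask prices, so it equals $\Pi^M$. Thus the right side of \eqref{eq:Gamma} is $\Lambda(\frac12)$, and \eqref{eq:Gamma} holds with equality. For instance, the uniform distribution has $\Gamma(g)=(1-2g)^2/8$, which gives $\Pi^{DA}=(1-2p/3)\Pi^M$.

For the first constant, choose $\Delta$ with $\Delta(\varepsilon)=\frac12$ and $\Delta(2\varepsilon)=\varepsilon^2$. Then $\Pi^M\ge\varepsilon/2$ and $\Gamma(g)\le(2\varepsilon-g)^++\varepsilon^2$. The integral in \eqref{eq:Gamma} is $O(\varepsilon^2)$, so $\Pi^{DA}/\Pi^M\to1-p$ as $\varepsilon\to0$.

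For the second, choose $\Delta(s)=\varepsilon(1-2s)/(s+\varepsilon)$. Then
\[
Q'(s)=\frac{\varepsilon(1+2\varepsilon)}{2\,(\min\{s,1-s\}+\varepsilon)^2}.
\]
On $(0,\frac12)$, $2Q'+sQ''=2Q'\varepsilon/(s+\varepsilon)>0$. On $(\frac12,1)$, $Q''>0$. So $\mathcal C$ is strictly increasing, and by symmetry so is $\mathcal V$. Thus $F$ is regular. Moreover,
\[
\Gamma(g)\le\varepsilon\sup_{s>0}\frac{(s-g)(1-2s)}{s}=\varepsilon\big(1-\sqrt{2g}\big)^2,\qquad
\Pi^M\ge\sqrt\varepsilon\,\Delta(\sqrt\varepsilon)=\varepsilon\,\frac{1-2\sqrt\varepsilon}{1+\sqrt\varepsilon}.
\]
Hence $\Pi^{DA}\le(1-p)\Pi^M+p\varepsilon/6$, and $\Pi^{DA}/\Pi^M\to1-5p/6$ as $\varepsilon\to0$.
\end{proof}

\end{document}
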